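\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\DeclareMathOperator{\diag}{diag}

\title{Effective Resistances in Vehicle Service Pricing:\\General Demand and a Sharp Smoothness Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vehicle service provider that earns ad revenue on one arc (origin-destination pair) should adjust its prices throughout the network. Yu, Wei, and Berry expressed this adjustment by effective resistances, assuming uniformly distributed reservation prices, no empty vehicles, and an unlimited fleet. In this work, we remove all three assumptions and determine how smooth the demand must be. If each inverse demand curve is twice differentiable almost everywhere, we show that a resistance formula holds for almost every vector of ad revenues. The problem may be non-convex and the curves may be discontinuous. Empty routes act as short circuits, convex parts of revenue curves act as negative resistors, and the fleet limit contributes a rank-one term. The result covers all distributions with Lipschitz densities. We then prove that the Lipschitz exponent is sharp. For every $\alpha<1$, we construct a network and an $\alpha$-H\"older density, arbitrarily close to the uniform one, for which no choice of arc resistances describes the provider's response on a set of ad revenues of positive measure.
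\end{abstract}

\section{Introduction}
A provider that shows ads to its passengers earns different amounts on different trips. Since every vehicle that enters a location must also leave it, an ad contract for one trip changes the best prices for other trips. Yu, Wei, and Berry \cite{YWB} described this effect by an electrical network. Their main result \cite[Theorems 3.3 and 4.1]{YWB} expresses the optimal price $p_{ij}$ by the network's effective resistances $R^\circ$, and gives its dependence on the unit ad revenue $a_{xy}$:
\begin{equation}\label{eq:old}
\frac{\partial p_{ij}}{\partial a_{xy}}=-\frac12\one_{\{i=x,j=y\}}+\frac{\theta_{xy}}{4\xi_{ij}}\left(R^\circ_{jx}-R^\circ_{ix}-R^\circ_{jy}+R^\circ_{iy}\right).
\end{equation}
Here, $\theta_{xy}$ is a mass of users and $\xi_{ij}$ is a travel time.

The formula assumes that reservation prices are uniform, that no vehicle travels empty, and that the fleet is unlimited. The same paper formulates an extended model without these assumptions \cite[Section 7]{YWB}. Its authors note that this model can be non-convex and falls outside their analysis, and they study it numerically.

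\subsection{Our Work}
We analyze the extended model and address three questions.

\emph{Q1: Which electrical network describes the optimal prices in the extended model?}

\emph{Q2: Do its effective resistances still determine the influence between arcs?}

\emph{Q3: Is any assumption on the demand needed for this?}

Our answers are as follows.

\textbf{1. Optimal Spatial Pricing (Proposition \ref{prop:price}).} An arc's resistance is its travel time multiplied by the rate at which its marginal revenue falls. It can be positive, zero, or negative. An arc that is operated at a non-smooth point of its revenue curve is an open circuit. With these resistances, the price formula of \cite{YWB} extends to every optimal solution. This step is elementary.

\textbf{2. Influence Between Arcs (Theorem \ref{thm:main}).} We extend \eqref{eq:old} to the extended model, for almost every ad revenue vector. The only smoothness assumption is that the inverse demand curves are twice differentiable almost everywhere. We assume no concavity, constraint qualification, or second-order condition. If the provider may randomize its prices, the smoothness assumption holds automatically.

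\textbf{3. Smoothness Threshold (Theorem \ref{thm:sharp}).} The optimal flows are differentiable almost everywhere for \emph{every} demand, so one may expect the electrical description to hold for every demand as well. We disprove this. The description holds on all networks for Lipschitz densities, but for each $\alpha<1$ it fails for some $\alpha$-H\"older density. The counterexample has no empty vehicles and no fleet limit, and all its arcs share one distribution.

\subsection{Related Work}
\subsubsection{Spatial Pricing}
Bimpikis \emph{et al.} \cite{BCS} studied steady-state spatial pricing, and Braverman \emph{et al.} \cite{BDLY} studied empty-car routing. Yu \emph{et al.} \cite{YWB2} applied effective resistances to linear demand with arc-dependent slopes. Banerjee \emph{et al.} \cite{BFL} worked with quantities and concave revenue curves, and Chen \emph{et al.} \cite{CSTZ} used randomized prices to make revenue curves concave. We also use quantities as variables, but do not require concavity.

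\subsubsection{Sensitivity of Network Flows}
Rebeschini and Tatikonda \cite{RT} expressed the sensitivity of optimal flows by a Laplacian whose weights are inverse second derivatives of the costs. Their costs are strongly convex and $C^2$, and their constraints are equalities. Klimm and Warode \cite{KW} used Laplacians to trace flows with monotone piecewise linear marginal costs. Granot and Veinott \cite{GV} gave qualitative results for convex costs, and Gautier \cite{Gau} treated one side constraint. Signed Laplacians arise when smooth nonlinear circuits are linearized \cite{FBS}. Our choice of resistances is thus the standard one. Our contribution is to determine when it gives the correct answer.

\subsubsection{Generic Optimization Problems}
Almost all perturbations of sufficiently smooth \cite{SR} or semi-algebraic \cite{DIL} problems satisfy second-order conditions. For such demand, one could derive our formula from results of this kind and the implicit function theorem. Drusvyatskiy and Lewis \cite{DL} proved generic nondegeneracy for convex and lower-$C^2$ problems. Our objectives need not belong to any of these classes, and may have dense discontinuities. We are not aware of an earlier analogue of Theorem \ref{thm:sharp}. Its proof uses small functions with prescribed increments at most points, in the spirit of Alberti's theorem \cite{Alb}.

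\section{Model}
\subsection{Users' Demand}
Let $\cN$ be the set of locations and $\cA$ the set of arcs. On arc $e$, a mass $\theta_e>0$ of users consider the service in each time slot. The \emph{inverse demand} $P_e(q)$, $0<q\le\bar q_e$, is the highest price that a mass $q$ of users will accept. It is non-increasing and left-continuous. Normally $\bar q_e=\theta_e$. To include the negative prices of \cite{YWB}, we also allow $\bar q_e=\infty$ if $P_e(q)\to-\infty$ as $q\to\infty$. The uniform case is $P_e(q)=1-q/\theta_e$.

The \emph{revenue curve} is $\rho_e(q)=qP_e(q)$, with $\rho_e(0)=0$. We assume throughout that $\rho_e$ is continuous at $0$, which holds when reservation prices have a finite mean. Then $\rho_e$ is upper semicontinuous. We call $\rho$ \emph{twice differentiable at $q$} if it has an expansion
\[
\rho(q+s)=\rho(q)+\rho'(q)s+\tfrac12\rho''(q)s^2+o(s^2).
\]
No derivative is required at nearby points.

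\begin{assumption}\label{ass}
Each $P_e$, or equivalently each $\rho_e$, is twice differentiable almost everywhere.
\end{assumption}

The assumption holds in each of the following cases.
\begin{itemize}
\item The revenue curve is concave. If the provider may randomize prices, its revenue curve is the concave envelope of $\rho_e$ \cite{CSTZ}, so this case applies whatever the distribution. Then $P_e$ denotes the average price paid.
\item The distribution is discrete. Then $P_e$ is locally constant almost everywhere.
\item The distribution consists of finitely many atoms and a density that is differentiable almost everywhere (e.g., Lipschitz or piecewise monotone). For almost every $q$, either $P_e$ is locally constant, or the density is positive and differentiable at a non-atom $P_e(q)$. In the latter case, we invert the second-order expansion of the distribution function.
\end{itemize}

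\subsection{Provider's Problem}
Let $\cW$ be a set of routes for empty vehicles, kept separate from $\cA$ even when endpoints coincide. A \emph{link} is an element of $\cA\cup\cW$, and link $e$ has travel time $\xi_e>0$. Per time slot, a full vehicle costs $c>0$ and earns the unit ad revenue $a_e$, and an empty vehicle costs $\eta c>0$. The fleet size is $\Psi\in(0,\infty]$.

Let $B$ be the incidence matrix, whose column for link $(i,j)$ is $\one_i-\one_j$. The provider chooses passenger flows $q$ and empty flows $w$, and charges $p_e=P_e(q_e)$. With $z=(q,w)$, its problem is
\begin{equation}\label{eq:problem}
\begin{aligned}
\max\quad&\sum_{e\in\cA}\xi_e\big(\rho_e(q_e)+(a_e-c)q_e\big)-\eta c\sum_{e\in\cW}\xi_ew_e\\
\text{s.t.}\quad&Bz=0,\qquad \xi\cdot z\le\Psi,\qquad 0\le q\le\bar q,\qquad w\ge0.
\end{aligned}
\end{equation}
This is the extended model of \cite{YWB}, written in quantities and with arc-dependent distributions. At an atom, the provider may serve only part of the willing users, as in their basic formulation.

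The objective is upper semicontinuous and has bounded superlevel sets, so an optimum exists. We call an optimum \emph{basic} if the empty routes it uses form a forest (directions are ignored). A basic optimum always exists: given a cycle of used empty routes, we can push flow around it, without increasing their total travel time, until one becomes unused.

\section{Optimal Spatial Pricing}
In this section, we attach an electrical network to an optimal solution $z$. All proofs are in the appendix.

\subsection{Electrical Network}
An arc \emph{conducts} if $0<q_e<\bar q_e$ and $\rho_e$ is twice differentiable at $q_e$. An empty route conducts if $w_e>0$. Let $S$ be the set of conducting links. Their resistances and marginal payoffs are
\[
r_e=\begin{cases}-\xi_e\rho_e''(q_e),&e\in\cA,\\0,&e\in\cW,\end{cases}
\qquad
\mu_e=\begin{cases}\xi_e(\rho_e'(q_e)+a_e-c),&e\in\cA,\\-\xi_e\eta c,&e\in\cW.\end{cases}
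\]
Let $Z_S$ be the space of circulations (real vectors $d$ with $Bd=0$) supported on $S$, and let
\[
K(d,d')=\sum_{e\in S}r_ed_ed'_e.
\]
We set $Z=Z_S$ if the fleet constraint is slack, and $Z=\{d\in Z_S:\xi\cdot d=0\}$ if it is tight.

The network is \emph{nonsingular} if no $r_e$ is zero and $K$ is nondegenerate on $Z_S$. In this case, let $L=B_S\diag(1/r_e)B_S^\top$, where $B_S$ consists of the columns in $S$, and let $L^+$ be its pseudoinverse. For $i,j$ in one component of $(\cN,S)$, the effective resistance is
\[
R_{ij}=(\one_i-\one_j)^\top L^+(\one_i-\one_j).
\]
For conducting links $e=(i,j)$ and $f=(x,y)$ in one component, define
\begin{equation}\label{eq:H0}
H^0_{ef}=\frac{\one_{\{e=f\}}}{r_e}-\frac{R_{jx}-R_{ix}-R_{jy}+R_{iy}}{2r_er_f}.
\end{equation}
For all other pairs of links, let $H^0_{ef}=0$.

\begin{proposition}\label{prop:kirch}
In a nonsingular network, $\ker L$ consists of the vectors that are constant on components. For every $h$, the vector $d=H^0h$ is the unique $d\in Z_S$ with $K(d,d')=h\cdot d'$ for all $d'\in Z_S$.
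\end{proposition}

Thus $H^0h$ is the current produced by placing a battery of voltage $h_e$ in each link $e$.

If the network is singular, adding $\varepsilon$ to every $r_e$ makes it nonsingular for all small $\varepsilon>0$. \emph{In this case, we read the right sides of \eqref{eq:price} and \eqref{eq:H} below as limits as $\varepsilon\downarrow0$.} The proofs show that these limits exist. When all resistances are non-negative, the limit of $R$ is obtained by contracting the links of zero resistance.

\subsection{Prices}
\begin{proposition}\label{prop:price}
For every optimum there is $\nu\ge0$, equal to zero if the fleet constraint is slack, such that every conducting arc $e=(i,j)$ satisfies
\begin{equation}\label{eq:price}
p_e=c+\nu-a_e-q_eP_e'(q_e)+\frac1{2\xi_e}\sum_k(R_{jk}-R_{ik})v_k.
\end{equation}
The sum is over the component of $e$. Here $v=B\hat z$, where $\hat z_f=z_f+(\mu_f-\nu\xi_f)/r_f$ for $f\in S$ and $\hat z_f=z_f$ otherwise.
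\end{proposition}

\textbf{Remark 1:} For uniform demand, $-q_eP_e'=1-p_e$ and $r_e=2\xi_e/\theta_e$. If there are no empty vehicles and no fleet limit, then $R=2R^\circ$ and $\hat z_f=\theta_f(1+a_f-c)/2$ on $S$. Hence \eqref{eq:price} becomes the price formula of \cite[Theorem 3.3]{YWB}. For nonlinear demand, \eqref{eq:price} is implicit, because the network depends on the optimum.

\section{Influence Between Arcs}
We cannot differentiate \eqref{eq:price}, since both $S$ and $r$ may change in every neighborhood of $a$. Our first main theorem shows that the network at the optimum nevertheless determines the derivative. Differentiability at $a$ refers to an arbitrary selection of optima at nearby points.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the following holds for Lebesgue-almost every $a\in\R^{\cA}$. The optimal passenger flow is unique and differentiable at $a$. For the network of any basic optimum, $K$ is positive definite on $Z$. Let $m=H^0\xi$ and
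\begin{equation}\label{eq:H}
H_{ef}=\begin{cases}H^0_{ef}-\dfrac{m_em_f}{m\cdot\xi},&\text{if the fleet constraint is tight and }m\ne0,\\[6pt]H^0_{ef},&\text{otherwise,}\end{cases}
\end{equation}
for $e,f\in\cA$. Then
\begin{equation}\label{eq:main}
\frac{\partial q_e}{\partial a_f}=\xi_fH_{ef}\quad\text{for all }e,
\qquad
\frac{\partial p_e}{\partial a_f}=P_e'(q_e)\,\xi_fH_{ef}\quad\text{for conducting }e.
\end{equation}
Moreover, with $r_e$ set to zero on non-conducting arcs,
\begin{equation}\label{eq:power}
H=H\diag(r_e)_{e\in\cA}\,H.
\end{equation}
\end{theorem}

\textbf{Remark 2:} Each feature of the extended model has its own role in the theorem.
\begin{itemize}
\item First, the demand determines the resistances and a local factor. If the fleet constraint is slack and the conducting arcs have positive resistances, then for conducting $e=(i,j)$ and $f=(x,y)$ in one component,
\[
\frac{\partial p_e}{\partial a_f}=\frac{P_e'(q_e)}{\rho_e''(q_e)}\left(-\one_{\{e=f\}}+\frac{\xi_f}{2\xi_er_f}\left(R_{jx}-R_{ix}-R_{jy}+R_{iy}\right)\right).
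\]
For uniform demand, the first factor is $1/2$ and we recover \eqref{eq:old}. For the exponential demand $\theta_e\exp(-\gamma p)$, the factor is $1$ and $r_e=\xi_e/(\gamma q_e)$.
\item Second, a used empty route short-circuits its two endpoints.
\item Third, a tight fleet constraint adds a term of rank at most one. It can couple arcs in different components, since they compete for the same vehicles.
\item Fourth, the traffic on a non-conducting arc has zero derivative. So does its price, if $P_e$ is Lipschitz near $q_e$.
\end{itemize}
The exceptional null set cannot be removed. Optimal flows have kinks even under uniform demand, and they can jump when revenue curves are not concave.

Positive definiteness restricts where non-positive resistances occur.

\begin{corollary}\label{cor:forest}
In the setting of Theorem \ref{thm:main}, the conducting links with $r_e\le0$ form a forest if the fleet constraint is slack. They contain at most one cycle if it is tight.
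\end{corollary}

Without empty vehicles or a fleet limit, positive definiteness is the only restriction.

\begin{proposition}\label{prop:converse}
Let $(\cN,\cA)$ be strongly connected, $\cW=\emptyset$, and $\Psi=\infty$. Suppose $r\in\R^{\cA}$ makes $K$ positive definite on circulations. Then there are smooth, positive, strictly decreasing inverse demands and a nonempty open set of positive $a$ on which all arcs conduct and have resistances $r$.
\end{proposition}

For example, give arcs $(1,2),(2,3),(1,3),(3,1)$ the resistances $2,2,4,-1$. In terms of the flows on $(1,2)$ and $(1,3)$, the matrix of $K$ is $\left(\begin{smallmatrix}3&-1\\-1&3\end{smallmatrix}\right)$, so $H_{(1,2),(1,3)}=1/8$. Raising $a_{13}$ therefore \emph{lowers} $p_{12}$. Under uniform demand, this cannot happen for two arcs with a common origin \cite[Corollary 4.2]{YWB}.

\section{Smoothness Threshold}
In this section, we show that Assumption \ref{ass} cannot be dropped. Identity \eqref{eq:power} says that the power supplied by batteries equals the power dissipated in the resistors. Any description of the response by resistors on the arcs must satisfy it, however the resistances are defined. Our second main theorem rules out all such descriptions.

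\begin{theorem}\label{thm:sharp}
Let $0<\alpha<1$ and $\varepsilon>0$. There is a strongly connected instance with $\cW=\emptyset$, $\Psi=\infty$, and $O(1/(1-\alpha))$ locations that has the following properties.
\begin{enumerate}
\item All arcs have the same reservation price distribution on $[0,1]$. Its density differs from $1$ by less than $\varepsilon$ in the $C^{0,\alpha}$ norm.
\item On a set of positive ad revenue vectors of positive Lebesgue measure, the optimal flow is unique and differentiable, but the matrix $H_{ef}=\xi_f^{-1}\partial q_e/\partial a_f$ satisfies $H\ne HDH$ for every real diagonal matrix $D$.
\end{enumerate}
For $\alpha=1$, no instance has both properties.
\end{theorem}

\textbf{Remark 3:} The construction has three ingredients.
\begin{itemize}
\item First, the network is a ring of Wheatstone bridges. The same total flow $\sigma$ crosses every bridge, but no single arc carries $\sigma$. Hence no arc's resistor can contribute a term $-\sigma^2$ to the cost.
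\item Second, we use the classical expansion of a parabola into piecewise linear functions at decreasing scales. One bridge can produce one such function of $\sigma$. The digits of the flow on its middle arc record the approximate flows on the other arcs, and the demand curves penalize a wrong record.
\item Third, the bridges take turns, so the scales used by any one bridge are far apart and barely interfere. Each middle flow stays in a null set and has zero derivative. Together, the bridges produce the term $-\sigma^2$.
\end{itemize}

\section{Conclusion}
We showed that effective resistances describe a provider's response to ad revenues under general demand, empty-vehicle routing, and a fleet limit. Convexity is not needed for this, but some smoothness is. On the H\"older scale of densities, the threshold is exactly the Lipschitz class.

Some questions remain. Our counterexample uses larger networks as $\alpha\to1$, and we do not know whether one network works for all $\alpha<1$. It also tunes the masses $\theta_e$ to the distribution, so the resistance formula may hold for arbitrary demand when these masses are generic. Finally, our formulas describe a given global optimum, and do not provide an algorithm for finding it in the non-convex case.

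\appendix

\section{Proofs of Propositions \ref{prop:kirch} and \ref{prop:price}}
\begin{proof}[Proof of Proposition \ref{prop:kirch}]
Let $Y=\diag(1/r_e)_{e\in S}$. If $L\lambda=0$, then $d=YB_S^\top\lambda$ lies in $Z_S$, and $K(d,d')=\lambda\cdot Bd'=0$ for all $d'\in Z_S$. Nondegeneracy gives $d=0$. Thus $\ker L=\ker B_S^\top$, and $L$ has the same range as $B_S$.

The matrix $L^+$ is block diagonal over components. Within a component, $2L^+_{ik}=L^+_{ii}+L^+_{kk}-R_{ik}$. Substituting this shows that the $S\times S$ block of $H^0$ is
\[
Y-YB_S^\top L^+B_SY.
\]
Since $LL^+B_S=B_S$, we get $BH^0=0$. For $d'\in Z_S$, the second term contributes nothing to $K(H^0h,d')$, which therefore equals $h\cdot d'$. Uniqueness follows from nondegeneracy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:price}]
Take $d\in Z_S$, with $\xi\cdot d\le0$ if the fleet constraint is tight. A small step from $z$ in direction $d$ is feasible, so $\mu\cdot d\le0$. By Farkas' lemma, $\mu-\nu\xi$ is orthogonal to $Z_S$ for some $\nu\ge0$, with $\nu=0$ in the slack case. Hence there is $\lambda$ with
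\begin{equation}\label{eq:kkt}
\mu_e-\nu\xi_e=\lambda_i-\lambda_j\qquad\text{for all }e=(i,j)\in S.
\end{equation}
Since $Bz=0$, we have $v=L\lambda$, and $v$ sums to zero on each component. Therefore
\[
\lambda_i-\lambda_j=(\one_i-\one_j)^\top L^+v=\frac12\sum_k(R_{jk}-R_{ik})v_k.
\]
Substituting this and $\rho_e'=p_e+q_eP_e'$ into \eqref{eq:kkt} gives \eqref{eq:price}. For a singular network, the calculation holds with the same $\lambda$ for every small $\varepsilon>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
We use three classical facts.
\begin{itemize}
\item[(F1)] (Alexandrov; see \cite[Theorem 14.25]{Vil}.) Let $\Pi$ be a finite convex function on a Euclidean space. For almost every $t$, it has a unique subgradient $q(t)$, and there is a symmetric positive semidefinite $H(t)$ with
\[
\sup_{q'\in\partial\Pi(t')}|q'-q(t)-H(t)(t'-t)|=o(|t'-t|).
\]
We call such $t$ an \emph{Alexandrov point}.
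\item[(F2)] (See \cite{SV}.) If a real function of one variable has a derivative at every point of a set and maps that set to a null set, then its derivative is zero almost everywhere on the set.
\item[(F3)] (Lebesgue.) Almost every point $t$ of an arbitrary set is a point of outer density one. At such a point, for every vector $h$, there are $t_n$ in the set and $\epsilon_n\downarrow0$ with $(t_n-t)/\epsilon_n\to h$.
\end{itemize}

Let $t_e=\xi_ea_e$, and let $\Pi(t)$ be the optimal value of \eqref{eq:problem}. It is a finite supremum of affine functions, and every optimal $q$ is a subgradient. So at an Alexandrov point, the optimal $q$ is unique and has derivative $H(t)$ with respect to $t$. This statement and the next lemma do not need Assumption \ref{ass}.

\begin{lemma}\label{lem:frozen}
Let $e\in\cA$ and let $N\subset\R$ be a null set. For almost every $t$ with $q_e(t)\in N$, row $e$ of $H(t)$ is zero.
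\end{lemma}
\begin{proof}
We may take $N$ to be Borel. Consider the measurable set of Alexandrov points with $q_e(t)\in N$ and $H_{ee}(t)>0$. On a line parallel to the $e$-th axis, the right derivative of $\Pi$ is a function that has value $q_e(t)$ and derivative $H_{ee}(t)$ at each Alexandrov point. By (F2), the set meets the line in a null set. By Fubini's theorem, the set is null. Finally, in a positive semidefinite matrix, a zero diagonal entry forces its row to vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First, we discard a null set. The \emph{type} of a basic optimum consists of its set $S$ and of whether the fleet constraint is tight. For each of the finitely many types, consider the set of $t$ that admit a basic optimum of that type. Almost every $t$ is an Alexandrov point and a density point of each such set that contains it.

By Assumption \ref{ass}, the flow values at which a given arc does not conduct form a null set. By Lemma \ref{lem:frozen}, we may thus also assume that the rows of $H=H(t)$ for non-conducting arcs vanish. Fix such a $t$ and a basic optimum $z$.

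Second, we differentiate the whole flow. Fix $h\in\R^{\cA}$, extended by zero on $\cW$. By (F3), there are $t_n=t+\epsilon_nh+o(\epsilon_n)$ with basic optima $z_n=(q_n,w_n)$ of the same type as $z$. By (F1), $q_n=q+\epsilon_nHh+o(\epsilon_n)$. The flows $w_n$ and $w$ are supported on one forest, whose incidence columns are linearly independent. Flow balance then makes $w_n-w$ a fixed linear function of $q_n-q$. Hence
\[
z_n=z+\epsilon_nd+o(\epsilon_n),\qquad d|_{\cA}=Hh.
\]
The vector $d$ is a circulation supported on $S$. If the fleet constraint is tight at $z$, it is tight at every $z_n$, so $\xi\cdot d=0$. Thus $d\in Z$.

Third, we use the optimality of $z_n$. For $d'\in Z$, the flow $z_n+\epsilon_nd'$ is feasible for large $n$. It differs from $z_n$ only on $S$, so the payoffs of non-conducting links cancel exactly when we compare the two flows. On $S$, we expand both payoffs around $z$. The payoff of $z_n+\epsilon_nd'$ minus that of $z_n$, at parameter $t_n$, is
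\[
\epsilon_n\,\mu\cdot d'+\epsilon_n^2\Big(h\cdot d'-K(d,d')-\tfrac12K(d',d')\Big)+o(\epsilon_n^2).
\]
This is at most zero, and $\mu\cdot d'=0$ by \eqref{eq:kkt}. So the bracket is at most zero for every $d'\in Z$. Replacing $d'$ by its real multiples gives
\begin{equation}\label{eq:voltage}
K(d,d')=h\cdot d'\quad\text{and}\quad K(d',d')\ge0\qquad\text{for all }d'\in Z.
\end{equation}

Fourth, we prove positive definiteness. Suppose $d'\in Z$ and $K(d',d')=0$. Semidefiniteness gives $K(d,d')=0$, so $h\cdot d'=0$ for every $h\in\R^{\cA}$. Then $d'$ is a circulation on the forest of used empty routes, so $d'=0$. In particular, \eqref{eq:voltage} determines $d\in Z$ uniquely.

Last, we solve \eqref{eq:voltage}. Suppose the network is nonsingular. If $m=0$, then $\xi$ is orthogonal to $Z_S$ by Proposition \ref{prop:kirch}. So in the second case of \eqref{eq:H}, we have $Z=Z_S$ and $d=H^0h$. In the first case, $m\cdot\xi=K(m,m)$ is nonzero, because otherwise $m$ would be a nonzero vector of $Z$ with $K(m,m)=0$. The vector
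\[
H^0h-\frac{m\cdot h}{m\cdot\xi}\,m
\]
lies in $Z$ and satisfies \eqref{eq:voltage}, so it equals $d$. If the network is singular, we apply this calculation to $r+\varepsilon$. The solution of \eqref{eq:voltage} is continuous at $\varepsilon=0$, since $K$ is positive definite on $Z$.

Hence $H(t)$ is given by \eqref{eq:H}, and the chain rule gives \eqref{eq:main}. Taking $d'=d$ in \eqref{eq:voltage} gives $h^\top Hh=\sum_{e\in\cA}r_e(Hh)_e^2$ for all $h$, which is \eqref{eq:power}.
\end{proof}

\section{Proofs of Corollary \ref{cor:forest} and Proposition \ref{prop:converse}}
\begin{proof}[Proof of Corollary \ref{cor:forest}]
A circulation $d$ on these links has $K(d,d)\le0$. So the space of such circulations meets $Z$ only at zero. Its dimension is at most the codimension of $Z$ in $Z_S$, which is zero in the slack case and at most one in the tight case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
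Take a positive circulation $q^0$ and let $\theta_e=\bar q_e=2q^0_e$. Choose a smooth concave $\phi$ on $[0,\infty)$ with $\phi(0)=0$, $\phi''(0)<0$, and $\phi=1$ on $[\frac12\min_eq_e^0,\infty)$. The function $\phi(q)/q$ is smooth and positive. Its derivative $q^{-2}\int_0^qs\phi''(s)\,ds$ is negative, also in the limit $q\downarrow0$. Define
\[
\xi_e\rho_e(q)=M\phi(q)-\tfrac12r_e(q^2-2q_e^0q)+\xi_e(c-1)q.
\]
For large $M$, each $P_e$ is positive and strictly decreasing. Up to a constant, the payoff is
\[
M\sum_e\phi(q_e)-\tfrac12K(q-q^0,q-q^0)+\sum_e\xi_e(a_e-1)q_e.
\]
If all $a_e$ are near $1$, the last two terms have a unique maximizer over circulations, and it is near $q^0$. The first term is also maximal there. So this point is the optimum, and its resistances are $r$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}
The statement for $\alpha=1$ follows from Theorem \ref{thm:main}. For $\alpha<1$, we first construct separable costs on a ring of bridges, and then realize them by a demand distribution. The five arcs of a bridge will carry $x$, $y$, $b$, $x+b$, and $y-b$, measured from a baseline flow. New notation is local to this section.

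\subsection{One Stage}
Write $\{x\}_T\in[0,T)$ for $x$ modulo $T$, and let $\pi_T(\sigma)=\{\sigma\}_T(T-\{\sigma\}_T)$. Fix $T>0$ and an integer $n$ larger than a suitable absolute constant. Set
\[
\delta=\frac Tn,\quad \ell_0=\frac T{n^2},\quad \ell_1=\frac T{n^{10}},\quad \ell_2=\frac T{n^{35}},\quad \ell_3=\frac T{n^{40}},\quad \omega=\frac T{n^{42}}.
\]
The function $W=\pi_T-\pi_\delta$ is the piecewise linear interpolant of $\pi_T$ on $\delta\Z$. It takes values in $[0,T^2/4]$. Its slopes are $\delta(n-2j-1)$, $0\le j<n$. We construct a sum of five one-variable functions that imitates $W(x+y)$.

\paragraph{Cells and codes.}
An \emph{$\ell$-cell} is a half-open square of the grid $\ell\Z^2$. Let $I(x)=\lfloor\{x\}_T/\ell_0\rfloor$. Call a pair $(i,j)\in\{0,\dots,n^2-1\}^2$ \emph{clean} if $n$ does not divide $i+j+1$. If $(I(x),I(y))=(i,j)$ is clean, then $W(x+y)$ is affine on the $\ell_0$-cell of $(x,y)$:
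\[
W(x+y)=\delta u_{ij}(\{x\}_T+\{y\}_T)+c_{ij},\qquad u_{ij}\in\Z,\quad |u_{ij}|<n,\quad |c_{ij}|\le3T^2.
\]
Each clean pair has the \emph{code}
\[
\gamma_{ij}=u_{ij}\ell_1+\gamma^\circ_{ij},\qquad \gamma^\circ_{ij}=i\ell_2+j\ell_3.
\]
The codes are multiples of $\ell_3$ and are distinct modulo $T$. They satisfy $0\le\gamma_{ij}^\circ<n^2\ell_2$ and $|\gamma_{ij}|\le n\ell_1$. The \emph{well} of a code $\gamma$ is the set of $b\equiv\gamma+\zeta\pmod T$ with $|\zeta|\le\omega$.

A number is \emph{$\tau$-safe} if its distance from $\ell_k\Z$ is at least $\tau\ell_k/n$ for $k=0,1,2,3$. A point $X=(x,y)$ with $(I(x),I(y))$ clean is \emph{admissible} if $x,y$ are $1$-safe, and \emph{good} if they are $3$-safe. We write $\gamma(X)$ and $\gamma^\circ(X)$ for the values at $(I(x),I(y))$. The points that are not good occupy at most a fraction $(2\cdot4\cdot6+1)/n=49/n$ of $[0,T)^2$.

\paragraph{The functions.}
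Define the $T$-periodic functions
\[
\Gamma(x)=\int_0^{\{x\}_T}\delta\lfloor s/\ell_1\rfloor\,ds,\qquad
D_2(x)=\lfloor\{x\}_{\ell_1}/\ell_2\rfloor,\qquad
D_3(x)=\lfloor\{x\}_{\ell_2}/\ell_3\rfloor.
\]
Fix a smooth even probability density, rescaled to have support in $[-\omega,\omega]$. Let $A$, $C$, and $U$ be its convolutions with, respectively,
\[
\Gamma-2n^2T^2ID_2,\qquad-\Gamma+2n^2T^2ID_3,\qquad n^2T^2I^2+n^{30}T^2\one_{\{\text{not $2$-safe}\}}.
\]
Then $|A|,|C|\le3n^{29}T^2$ and $U\ge0$. At $1$-safe points, $U\ge n^2T^2I^2$, with equality at $3$-safe points. At all other points, $U\ge n^{30}T^2$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Fix a smooth $\varphi$ with $\varphi(s)=s^2$ for $|s|\le1$, $\varphi\ge1$ for $|s|\ge1$, and $\varphi=2$ for $|s|\ge2$. If $\gamma_{ij}$ is a code nearest to $b$ modulo $T$, and $\zeta$ is the offset of $b$ from it, let
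\[
V(b)=\big(c_{ij}+\delta u_{ij}\ell_1+n^2T^2(i^2+j^2)\big)\chi(\zeta/\omega)+n^{30}T^2\varphi(\zeta/\omega).
\]
This function is smooth because $\ell_3>4\omega$. It is at least $-3n^6T^2$ everywhere, and at least $n^{30}T^2/2$ outside the wells. Finally, let
\begin{align}
\Phi(X,b)&=(U-A)(x)+(U-C)(y)+V(b)+A(x+b)+C(y-b),\label{eq:Phi}\\
E(X,b)&=\Phi(X,b)-W(x+y).\nonumber
\end{align}
Each of the five functions $\psi$ in \eqref{eq:Phi} satisfies, with absolute constants,
\begin{equation}\label{eq:bounds}
\|\psi\|_\infty=O(n^{30}T^2),\qquad\|\psi'\|_\infty=O(n^{72}T),\qquad\|\psi''\|_\infty=O(n^{114}).
\end{equation}

For admissible $X$ and $|\zeta|\le\omega$, define
\[
\hat E(X,\zeta)=n^{114}\zeta^2+\big(\Gamma'(x)+\Gamma'(y)\big)\big(\gamma^\circ(X)+\zeta\big).
\]
This depends on $X$ only through its $\ell_1$-cell. Since $0\le\Gamma'\le n^9T$, we have
\begin{equation}\label{eq:tiny}
|\hat E(X,\zeta)-n^{114}\zeta^2|\le4n^{-24}T^2.
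\end{equation}

\begin{lemma}\label{lem:stage}
For every $X$ and $b$, at least one of the following holds.
\begin{enumerate}
\item[(a)] $E(X,b)\ge nT^2$.
\item[(b)] $X$ is admissible, $b\equiv\gamma(X)+\zeta\pmod T$ with $|\zeta|\le\omega$, and $E(X,b)\ge\hat E(X,\zeta)$.
\end{enumerate}
If $X$ is good, then $E(X,b)=\hat E(X,\zeta)$ throughout the well of $\gamma(X)$.
\end{lemma}
\begin{proof}
If $x$ or $y$ is not $1$-safe, or if $b$ lies in no well, then $E\ge n^{30}T^2/2-O(n^{29}T^2)$, which gives (a). Otherwise, by periodicity, we may assume $b=\gamma_{ij}+\zeta$ with $|\zeta|\le\omega$. Write $u=u_{ij}$. We have
\[
n\ell_1+2\omega<\frac{\ell_0}n,\qquad n^2\ell_2+2\omega<\frac{\ell_1}n,\qquad n^2\ell_3+2\omega<\frac{\ell_2}n,\qquad2\omega<\frac{\ell_3}n.
\]
So adding $b$ to $x$, or subtracting it from $y$, causes no carries between the grids:
\[
I(x+b)=I(x),\quad I(y-b)=I(y),\quad D_2(x+b)=D_2(x)+i,\quad D_3(y-b)=D_3(y)-j.
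\]
Moreover, the functions that were convolved to give $A$ and $C$ are affine within distance $\omega$ of $x$, $y$, $x+b$, and $y-b$. The convolution does not change their values there.

Direct integration gives
\begin{align*}
\Gamma(x+u\ell_1)-\Gamma(x)&=\delta u\{x\}_T+\tfrac12\delta\ell_1(u^2-u),\\
\Gamma(y)-\Gamma(y-u\ell_1)&=\delta u\{y\}_T-\tfrac12\delta\ell_1(u^2+u).
\end{align*}
The remaining shift $\gamma^\circ_{ij}+\zeta$ stays within intervals where $\Gamma$ has slopes $\Gamma'(x)+\delta u$ and $\Gamma'(y)-\delta u$, respectively. Adding all terms of \eqref{eq:Phi}, we get
\begin{align*}
\Phi(X,b)\ge{}&\delta u(\{x\}_T+\{y\}_T)+c_{ij}+n^2T^2\big((i-I(x))^2+(j-I(y))^2\big)\\
&+n^{114}\zeta^2+\big(\Gamma'(x)+\Gamma'(y)\big)(\gamma^\circ_{ij}+\zeta),
\end{align*}
with equality if $x$ and $y$ are $3$-safe. If $(i,j)\ne(I(x),I(y))$, then $E\ge(n^2-6)T^2$, which gives (a). If $(i,j)=(I(x),I(y))$, the right side equals $W(x+y)+\hat E(X,\zeta)$. This gives (b) and the last claim.
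\end{proof}

\subsection{One Bridge}
Let $G=\lceil120\cdot115/(1-\alpha)\rceil$, and let $n_*$ be a large integer. For $k\ge1$, define
\[
n_k=n_*^{120^{\lfloor(k-1)/G\rfloor}},\qquad T_1=n_*^{-G},\qquad T_{k+1}=T_k/n_k.
\]
Stage $k$ is the construction above with parameters $(n_k,T_k)$. We assign it to the bridge $g\in\{1,\dots,G\}$ with $g\equiv k\pmod G$. The definitions give
\begin{equation}\label{eq:scales}
n_{k+G}=n_k^{120},\qquad T_{k+G}\le T_kn_k^{-G},\qquad T_k\le n_k^{-G/120},\qquad\sum_k\frac1{n_k}\le\frac{2G}{n_*}.
\end{equation}
All the lengths are powers of $n_*$. So every code of stage $k$ is a multiple of $T_{k+G}$.

By \eqref{eq:bounds} and interpolation, each one-variable function of stage $k$ has $C^{1,\alpha}$ norm
\begin{equation}\label{eq:holder}
O(n_k^{114}T_k^{1-\alpha})=O(1/n_k).
\end{equation}
Hence their sums converge in $C^{1,\alpha}$ and tend to zero as $n_*\to\infty$.

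For a bridge $g$ and $s\in\R$, define
\[
\Lambda_{g,s}(X)=\min_{b\in\R}\Big\{b^2-sb+\sum_{k\equiv g}E_k(X,b)\Big\}.
\]
Let $N_g$ be the set of $b$ that lie in a well at every stage of bridge $g$. It is a null set, because the wells of stage $k$ occupy at most a fraction $2n_k^{-38}$ of each period.

\begin{lemma}\label{lem:bridge}
Suppose $X$ is good at every stage of bridge $g$. For every $s$, each minimizer in $\Lambda_{g,s}(X)$ belongs to $N_g$, and
\[
\Lambda_{g,s}(X')\ge\Lambda_{g,s}(X)-\tfrac14|X'-X|^2\qquad\text{for all }X'\in\R^2.
\]
\end{lemma}
\begin{proof}
In this proof, the indices $j,k,l$ range over the stages of bridge $g$. Let $b'$ attain $\Lambda_{g,s}(X')$. Let $k$ be the first stage at which either $E_k(X',b')\ge n_kT_k^2$, or $X$ and $X'$ lie in different $\ell_1$-cells. Such a stage exists if $X'\ne X$. We write $n,T,\ell_0,\ell_1,\omega$ for its parameters.

First, we handle the earlier stages. For $j<k$, alternative (b) of Lemma \ref{lem:stage} holds at $(X',b')$, and the two points share an $\ell_1$-cell of stage $j$. Since $X$ is good, $E_j(X',b')\ge E_j(X,b')$. Let
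\[
Q(b)=b^2-sb+\sum_{j<k}E_j(X,b).
\]
By \eqref{eq:bounds} and \eqref{eq:scales}, $|Q''|\le n$. Let $b''$ minimize $Q$ on $b'+T\Z$. Comparing it with $b''\pm T$ gives $|Q'(b'')|\le nT/2$. Hence
\[
Q(b''+\Delta)\le Q(b')+nT|\Delta|\qquad\text{for }|\Delta|\le T.
\]

Second, we insert the codes of $X$ at all remaining stages. Choose $\Delta$ of least absolute value such that
\[
b''+\Delta\equiv\sum_{j\ge k}\gamma_j(X)\pmod T.
\]
Then $|\Delta|\le T/2$. For $j\ge k$, the period $T_j$ divides $T$ and all earlier codes of the bridge. Thus $b''+\Delta\equiv\gamma_j(X)+\zeta_j\pmod{T_j}$, where
\[
\zeta_j=\sum_{l>j}\gamma_l(X),\qquad|\zeta_j|\le T_{j+G}\le n_j^{-70}T_j\le\omega_j.
\]
Lemma \ref{lem:stage} and \eqref{eq:tiny} give $E_j(X,b''+\Delta)\le5n_j^{-24}T_j^2$. They also give $E_j(X',b')\ge-4n_j^{-24}T_j^2$. Since $\sum_{j\ge k}n_j^{-24}T_j^2\le2n^{-24}T^2$, we obtain
\begin{equation}\label{eq:compare}
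\Lambda_{g,s}(X)-\Lambda_{g,s}(X')\le nT|\Delta|+18n^{-24}T^2-\max\{E_k(X',b'),0\}.
\end{equation}

Third, we bound the right side. If $E_k(X',b')\ge nT^2$, it is negative. Otherwise, $X$ and $X'$ lie in different $\ell_1$-cells, and $b'$ lies in the well of $\gamma_k(X')$. Therefore $|\Delta|\le|\gamma_k(X)-\gamma_k(X')|+2\omega$. There are two cases, and in both we use that $X$ is good.
\begin{itemize}
\item The points lie in different $\ell_0$-cells. Then $|X-X'|^2\ge(\ell_0/n)^2=n^{-6}T^2$. The right side of \eqref{eq:compare} is at most $3n^{-8}T^2$.
\item The points lie in the same $\ell_0$-cell. Then their codes agree, and $|X-X'|^2\ge(\ell_1/n)^2=n^{-22}T^2$. The right side of \eqref{eq:compare} is at most $19n^{-24}T^2$.
\end{itemize}
In both cases, the right side is at most $\frac14|X-X'|^2$.

Last, take $X'=X$. If a minimizer $b'$ had $E_k(X,b')\ge n_kT_k^2$ at some stage, then \eqref{eq:compare} at the first such stage would give $0<0$. So alternative (b) holds at every stage, and $b'\in N_g$.
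\end{proof}

\subsection{The Ring}
The network has locations $o_g,o_g',o_g''$ for $g$ modulo $G$. Its arcs and the components of a circulation $d$ are
\[
\begin{array}{c|ccccc}
\text{arc}&(o_g,o_g')&(o_g,o_g'')&(o_g'',o_g')&(o_g',o_{g+1})&(o_g'',o_{g+1})\\\hline
d_e&x_g&y_g&b_g&x_g+b_g&y_g-b_g
\end{array}
\]
where $x_g+y_g=\sigma$ is the same for all $g$. The network is strongly connected. Write $X_g=(x_g,y_g)$, and let $\mathcal X\subset\R^{2G}$ be the space of the resulting vectors $\bX=(X_g)_g$. It has coordinates $\sigma,x_1,\dots,x_G$. Define the separable cost
\[
J(d)=\sum_g\Big(x_g^2+y_g^2+b_g^2+\sum_{k\equiv g}\Phi_k(X_g,b_g)\Big).
\]
For $t\in\R^{\cA}$, write $t\cdot d=\langle\bar t,\bX\rangle+\sum_gs_gb_g$ with $\bar t\in\mathcal X$. The linear map $t\mapsto\bar t$ is onto $\mathcal X$. The series $\sum_kW_k$ telescopes to $\pi_{T_1}$, so
\begin{equation}\label{eq:reduced}
\min_{b_1,\dots,b_G}\big(J(d)-t\cdot d\big)=|\bX|^2+\pi_{T_1}(\sigma)-\langle\bar t,\bX\rangle+\sum_g\Lambda_{g,s_g}(X_g).
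\end{equation}
We have $\pi_{T_1}(\sigma)\ge\sigma(T_1-\sigma)$, with equality on $[0,T_1]$. Let
\[
J_0(\bX)=|\bX|^2+\sigma(T_1-\sigma).
\]
Since $|\bX|^2\ge G\sigma^2/2$, the quadratic part of $J_0$ is at least $\frac12|\bX|^2$. So $\nabla J_0$ is an affine bijection of $\mathcal X$.

Let $\mathcal G$ be the set of $\bX$ with $\sigma,x_1,\dots,x_G\in[0,T_1)$ such that each $X_g$ is good at all stages of bridge $g$. If these coordinates are independent and uniform, each $X_g$ is uniform modulo $T_1$. Hence $\mathcal G$ fills a fraction at least $1-\sum_k49/n_k>0$ of this cube.

Suppose $\bar t=\nabla J_0(\bX)$ with $\bX\in\mathcal G$. By Lemma \ref{lem:bridge}, the value of \eqref{eq:reduced} at any $\bX'$ exceeds its value at $\bX$ by at least $(\frac12-\frac14)|\bX'-\bX|^2$. So every circulation that minimizes $J(d)-t\cdot d$ satisfies
\begin{equation}\label{eq:solution}
\bX=(\nabla J_0)^{-1}(\bar t)\qquad\text{and}\qquad b_g\in N_g\ \text{ for all }g.
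\end{equation}
Since $\nabla J_0(\mathcal G)$ has positive measure and lies within $O_G(T_1)$ of zero, \eqref{eq:solution} holds on a set $\mathcal T\subset\R^{\cA}$ of positive measure whose points satisfy $|t|=O_G(T_1)$.

\subsection{The Demand Distribution}
Let $q^0$ be the positive circulation with $(x_g,y_g,b_g)=(1,2,1)$. Choose distinct numbers $\beta_e\in(\frac12,1)$, and set
\[
\theta_e=\xi_e=q_e^0/\beta_e,\qquad a_e=c-1+2\beta_e+t_e/\xi_e.
\]
These ad revenues are positive for small $t$. Under uniform demand, the negative of the payoff of arc $e$ at flow $q_e^0+d_e$ is $d_e^2-t_ed_e$, up to a term independent of $d_e$.

Write $J(d)=\sum_e(d_e^2+\psi_e(d_e))$. Here $\psi_e$ is the sum of the terms of \eqref{eq:Phi} attached to $e$, with $d_e^2$ subtracted on the arcs that carry $x_g+b_g$ and $y_g-b_g$. For small $\varrho>0$, let $\tilde\psi_e(s)=\chi(s/\varrho)\psi_e(s)$. By \eqref{eq:holder}, its $C^{1,\alpha}$ norm is $O(\varrho^{1-\alpha})+o(1)$. Here and below, $o(1)$ refers to $n_*\to\infty$ with $\varrho$ fixed. Define
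\[
P(\beta)=1-\beta-\frac1\beta\sum_e\theta_e^{-2}\,\tilde\psi_e\big(\theta_e(\beta-\beta_e)\big),\qquad P_e(q)=P(q/\theta_e).
\]
For small $\varrho$, the summands have disjoint supports inside $(\frac12,1)$. By choosing first $\varrho$ small and then $n_*$ large, we make $P$ as close as we wish to $1-\beta$ in $C^{1,\alpha}$. Then $P$ is a decreasing bijection of $[0,1]$. The distribution function $1-P^{-1}$ has density $-1/(P'\circ P^{-1})$, which satisfies the first property of the theorem.

Under this demand, the cost of arc $e$, apart from $-t_ed_e$, is $d_e^2+\tilde\psi_e(d_e)$ plus terms coming from the summands $f\ne e$. These extra terms have size $O(\varrho^2)+o(1)$. They vanish unless $|d_e|$ exceeds a positive constant independent of $\varrho$ and $n_*$. So for small $\varrho$, every arc has cost at least $-o(1)$, and the arcs that carry $x_g,y_g,b_g$ have cost at least $d_e^2/2-o(1)$. The terms of $J$ obey the same bounds, and both total costs are $o(1)$ at $d=0$.

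For $t\in\mathcal T$, we have $|t|=o(1)$. Comparison with $d=0$ therefore shows that all optima of the provider's problem, and all minimizers of $J(d)-t\cdot d$, have $|d|=o(1)$. For large $n_*$, they lie in the region $\max_e|d_e|\le\varrho$. In this region all circulations are feasible and the two objectives agree. Thus the provider's optima satisfy \eqref{eq:solution}.

\subsection{The Response Matrix}
The vector $t$ here differs from $(\xi_ea_e)_e$ only by a translation. So almost every $t\in\mathcal T$ is an Alexandrov point and a density point of $\mathcal T$. At such a point, the optimal flow is unique and has a symmetric derivative $H$. By \eqref{eq:solution} and Lemma \ref{lem:frozen}, we may also assume that the rows of $H$ for the middle arcs vanish.

Differentiating \eqref{eq:solution} along the sequences in (F3), we find that $Hh$ is the circulation with all $b_g=0$ and $\bX=(\nabla^2J_0)^{-1}\bar h$. As $h$ varies, $\bX$ ranges over all of $\mathcal X$, and
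\[
h^\top Hh=\langle\bar h,\bX\rangle=2\sum_g(x_g^2+y_g^2)-2\sigma^2.
\]
Suppose $H=HDH$ for a real diagonal $D$. Then $h^\top Hh=\sum_eD_{ee}(Hh)_e^2$. Hence there are real numbers $\kappa_g,\kappa_g'$ such that, for all $\sigma,x_1,\dots,x_G$,
\[
2\sum_g\big(x_g^2+(\sigma-x_g)^2\big)-2\sigma^2=\sum_g\big(\kappa_gx_g^2+\kappa_g'(\sigma-x_g)^2\big).
\]
The coefficients of $\sigma x_g$ give $\kappa_g'=2$ for every $g$. The coefficients of $\sigma^2$ then give $2G-2=2G$, a contradiction. This proves the second property and completes the proof of Theorem \ref{thm:sharp}. \qed

\end{document}
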